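\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{The Obukhov theorem beyond the homothetic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Obukhov theorem and its scalar and dilaton extensions reduce certain metric-affine theories to Einstein gravity with one vector field, whose field strength is the homothetic curvature. We find, in four dimensions, a circle of further curvature 2-forms for which an exact nonlinear reduction holds, with an unconstrained connection and no added fields. The reduced theory has up to two vector fields, coupled arbitrarily to scalars. The equivalence holds away from the zeros of a determinant which equals one at zero excitation. We also prove a converse for the general quadratic action with nondegenerate mass term. If the gravitational excitation is linear in the Proca field strengths, there are at most two Proca fields, the new families are the only alternatives to the homothetic one, and all of them violate parity.
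\end{abstract}

\section{INTRODUCTION}

In metric-affine gravity the connection is independent of the metric, and terms quadratic in the curvature make torsion and nonmetricity propagate [1]. If the only such term is the square of the homothetic curvature $R^a{}_a$, the theory reduces to Einstein--Proca theory [2--4]. Scipioni [5] extended this result to scalar couplings and to a dilaton action without torsion terms. His argument uses the fact that the new couplings affect only the trace of the Cartan equation.

Since then the connection has been found for the action with all 17 terms quadratic in torsion and nonmetricity [6], and scalar couplings have been treated systematically [7]. Barker and Zell [8] obtained a nonlinear reduction with one vector and one scalar from the squares of the homothetic and Holst curvatures. Their vector is again the Weyl 1-form.

The other exact Proca reductions known to us change the framework. One may add the curl of the torsion trace by hand [9], although it is not a component of the curvature. Or one may square the antisymmetric Ricci tensor and constrain the connection, either by setting the torsion to zero [10,11] or by adding Lagrange multipliers for the nonmetricity and for the tensor and axial torsion [12]. The authors of [12] ask whether there are other models like theirs. For an unconstrained connection and parity invariant actions, the analyses [11,13,14] give ghosts, necessary conditions and linear spectra.

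We show that no added constraint is needed. The idea of removing the tensor and axial torsion by multipliers comes from [12]. Our observation is that the nonmetricity can supply these multipliers itself, to all orders, and that this happens for a whole circle of curvature 2-forms. Theorem 1 gives the resulting reduction, with scalar and dilaton couplings. It allows two vector fields, and its new solutions lie outside the triplet ansatz. Theorem 2 is a converse for the general quadratic action.

We follow [2] in varying an orthonormal coframe $e^a$ and a connection $\omega^a{}_b=\mathring\omega^a{}_b+N^a{}_b$. A ring marks Levi-Civita objects, and $\nabla$ is always the Levi-Civita derivative. The torsion is $T^a=N^a{}_b\wedge e^b$ and the nonmetricity is $Q_{ab}=-2N_{(ab)}$, with traces $T=i_aT^a$ and $Q=Q^a{}_a$. The dimension is four, and Lorentz invariance refers to the connected group.

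We use the signature $(+,-,-,-)$ and the spinor conventions of [15]. A real 2-form $F$ is determined by its symmetric spinor $F^+=F_{AB}$. For 1-forms $\xi,\zeta$,
\[
(\xi\wedge\zeta)^+=\xi_{(A|C'|}\zeta_{B)}{}^{C'},\qquad d^+\xi=\nabla_{(A|C'|}\xi_{B)}{}^{C'} .
\]
A \emph{hook} is a spinor $k_{ABCC'}$ symmetric in $ABC$; it has 16 real components. A dot denotes contraction over all indices of the factor of lower valence, as in $\xi\cdot k=\xi^{CC'}k_{ABCC'}$. The number of contracted indices will always be even, so their position is immaterial.

The result to be extended is the following.

\medskip\noindent{\bf Obukhov's Theorem} [3,4]:
\emph{Consider the Einstein--Hilbert action supplemented by the parity even terms quadratic in torsion and nonmetricity and by the square of $R^a{}_a$. For generic couplings the vacuum equations are equivalent to the Einstein--Proca equations for the metric and $Q$. Torsion and nonmetricity then consist of a triplet of 1-forms proportional to $Q$.}

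\section{Scalar field theories}

We first compute the 2-form components of the curvature. Write
\[
N_{ab}=\tfrac14\eta_{ab}u+K_{ab}+S_{ab},
\]
with $K$ antisymmetric and $S$ symmetric and traceless. Then $R^a{}_a=du$.

Let $\Sigma_{AB}$ and $\bar\Sigma_{A'B'}$ be the chiral halves of $e^a\wedge e^b$, as in [16], normalized by $F\wedge\Sigma=F^+\star1$. Acting on bivectors, $K$ preserves chirality and $S$ reverses it. We normalize their spinors so that this action is
\[
\varphi_{AB}\mapsto 2K_{(A}{}^D\varphi_{B)D}+S_{AB}{}^{A'B'}\bar\varphi_{A'B'} .
\]
With $CC'$ the form index, their irreducible decompositions are
\begin{align}
K_{ABCC'}&=k_{ABCC'}+\tfrac12\epsilon_{CA}a_{BC'},\nonumber\\
S_{ABA'B'CC'}&=s_{ABCA'B'C'}+\tfrac23\epsilon_{CA}\bar h_{BA'B'C'}+\tfrac23\epsilon_{C'A'}h_{ABCB'}\label{dec}\\
&\qquad-\tfrac23\epsilon_{CA}\epsilon_{C'A'}\lambda_{BB'},\nonumber
\end{align}
where the right sides are symmetrized in $AB$ and in $A'B'$. Here $k,h$ are hooks, $a$ is a complex 1-form, $\lambda$ is a real 1-form, and $s$ is real and totally symmetric. The axial torsion is proportional to $\operatorname{Im}a$.

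Regard a hook $j$ as a spinor-valued 3-form through $\xi\wedge j=(\xi\cdot j)\star1$. Contracting (\ref{dec}) gives
\begin{gather}
K\wedge\Sigma=a\wedge\Sigma+k,\qquad S\wedge\bar\Sigma=\lambda\wedge\Sigma+h,\label{r1}\\
K\wedge j=\big(2k_{(A}{}^{DCC'}j_{B)DCC'}-\tfrac12a\cdot j\big)\star1,\label{r2}\\
S\wedge\bar j=\big(\bar j\cdot s-\tfrac23\bar h_{(A}{}^{A'B'C'}\bar j_{B)A'B'C'}\big)\star1.\label{r3}
\end{gather}
The two products of hooks displayed here are antisymmetric in their factors, because three indices are contracted.

Now let the antisymmetric part of the curvature act on $\Sigma$, and its symmetric traceless part on $\bar\Sigma$. The Riemannian curvature drops out by the first Bianchi identity, and we obtain two symmetric spinors:
\begin{align*}
W\star1&=\mathring D(K\wedge\Sigma)+K\wedge K\wedge\Sigma+S\wedge S\wedge\Sigma,\\
Z\star1&=\mathring D(S\wedge\bar\Sigma)+K\wedge S\wedge\bar\Sigma+S\wedge K\wedge\bar\Sigma .
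\end{align*}
The representation $(1,0)$ occurs three times in the curvature, and $d^+u,W,Z$ are these three components. Using (\ref{r1})--(\ref{r3}) and their conjugates,
\begin{align}
W&=d^+a+\nabla\cdot k-\tfrac32a\cdot k-\lambda\cdot h+\bar h\cdot s,\label{W}\\
Z&=d^+\lambda+\nabla\cdot h-\big(\lambda\wedge(a-\bar a)\big)^+-\lambda\cdot k\nonumber\\
&\qquad-(\tfrac12a+\bar a)\cdot h+\bar k\cdot s+\{k,h\},\label{Z}
\end{align}
where
\be\label{br}
\{k,h\}=2k_{(A}{}^{DCC'}h_{B)DCC'}-\tfrac23\bar h_{(A}{}^{A'B'C'}\bar k_{B)A'B'C'} .
\ee

Fix a constant phase $z=e^{i\theta}$. Define a hook $t$, real 1-forms $v,w$ and a real curvature 2-form $F_\theta$ by
\be
t=k+zh,\qquad v+iw=a+z\lambda,\qquad F_\theta^+=W+zZ .
\ee
Modulo $du$, the forms $F_0$ and $F_\pi$ are multiples of the antisymmetric Ricci and co-Ricci tensors.

Substitute $k=t-zh$ in $W+zZ$. The 1-form multiplying $h$ becomes
\[
z(\tfrac32a+z\lambda)-\lambda-z(\tfrac12a+\bar a)=2izw .
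\]
Also $\lambda\wedge(a-\bar a)=2i\lambda\wedge w$, $\bar h+z\bar k=z\bar t$ and $\{k,h\}=\{t,h\}$. This proves:

\medskip\noindent{\bf Lemma}:
\emph{For every connection, $F_\theta^+=d^+v+\Xi$, where}
\begin{align}
\Xi&=i\,d^+w+\nabla\cdot t+2iz\big[w\cdot h+(w\wedge\lambda)^+\big]\nonumber\\
&\qquad-(\tfrac32a+z\lambda)\cdot t+z\,\bar t\cdot s+z\{t,h\}.\label{Xi}
\end{align}
\emph{In particular $F_\theta=dv$ whenever $t$ and $w$ vanish identically, whatever the other components of $N$ are.}
\medskip

Choose $r=1$ or $2$ independent combinations with constant real coefficients,
\be\label{AF}
A^I=p^Iu+q^Iv,\qquad F^I=p^IR^a{}_a+q^IF_\theta ,
\ee
and consider the action
\be\label{S}
\int\big[f(\psi)\mathring R+U(N,\psi)+L_0(A^I,F^I,\psi)\big]\star1 .
\ee
Here $\psi$ stands for any scalars or other fields independent of the connection, together with their derivatives. All three terms are Lorentz invariant, $U$ is a polynomial of degree at most two in $N$, and $L_0$ is any smooth function. Using the full curvature scalar $R$ in place of $\mathring R$ only changes $U$, up to an exact form.

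Split the 64 components of $N$ as $(A^I,\tau,\mu,\sigma)$, where
\[
\tau=(t,w),\qquad \mu=(h,\nu)
\]
have 20 components each. For $r=2$ take $\nu=\lambda$ and $\sigma=s$. For $r=1$ complete $A^1,w$ to any constant basis $A^1,w,\nu,\nu'$ of the four real 1-forms, and take $\sigma=(s,\nu')$.

Our hypothesis is that $U$ is independent of $\mu$ when $\tau=0$, so that
\be\label{U}
U=U_0(A,\sigma,\psi)+\langle\mu,C(\psi)\tau\rangle+\langle\tau,U_1(A,\sigma,\tau,\psi)\rangle ,
\ee
and that both $C$ and the Hessian of $U_0$ in $\sigma$ are invertible. Let $U_{\rm red}(A,\psi)$ be the value of $U_0$ at its unique stationary point in $\sigma$.

By the Lemma, $F^{I+}=d^+A^I+q^I\Xi$. Define the excitation spinor $b$ by $\delta L_0=2\re(b\cdot\delta\Xi)$ at fixed $A^I,\psi$. By (\ref{Xi}), the part of $2\re(b\cdot\Xi)$ containing $\mu$ is $\langle\mu,B(b)\tau\rangle$, where $B(b)$ is a $20\times20$ matrix linear in $b,\bar b$. Put
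\be
\Delta=\det\big(1+C^{-1}B(b)\big).
\ee

\medskip\noindent{\bf Theorem 1}:
\emph{Under this hypothesis, the map $(e,\omega,\psi)\mapsto(e,A^I,\psi)$ is a bijection from the solutions of (\ref{S}) on which $\Delta$ has no zeros to the solutions of the Riemannian theory}
\be\label{red}
\int\big[f(\psi)\mathring R+U_{\rm red}(A^I,\psi)+L_0(A^I,dA^I,\psi)\big]\star1
\ee
\emph{on which $\Delta$, computed with $F^I=dA^I$, has no zeros. The connection is recovered from $e,A^I,\psi$ and their derivatives by solving linear algebraic equations.}

\medskip\noindent{\bf Proof:}
Use $e$, $\psi$ and the frame components of $N$ as independent fields. This is an invertible change of variables. No derivative of $\mu$ occurs in the action, and its equation is
\be
\big(C+B(b)\big)\tau=0 .
\ee
Where $\Delta\ne0$ this is equivalent to $\tau=0$, and then $F^I=dA^I$.

The Lagrangian differs from its restriction to $\tau=0$ by terms with a factor $\tau$ or $\nabla\tau$. When $\tau$ vanishes identically, those terms contribute to no equation except that of $\tau$. The equations of $e,\psi,A^I,\sigma$ are therefore those of
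\[
f\mathring R+U_0(A,\sigma,\psi)+L_0(A,dA,\psi).
\]
The $\sigma$ equation is linear and algebraic and has a unique solution. Since $U_0$ is stationary there, the other equations become those of (\ref{red}).

It remains to vary $\tau$. At $\tau=0$ the spinor $b$ does not depend on $\mu$, so this equation reads
\[
\big(C+B(b)\big)^{\rm T}\mu=J ,
\]
where $J$ depends only on $e,\psi,A^I,\sigma$ and their derivatives. It determines $\mu$ uniquely and imposes no further condition. $\square$

\medskip
If $r=1$ and $A^1=u$, then $F^1=dA^1$ identically. The same proof then works with $\tau,\mu$ absent, all remaining components placed in $\sigma$, and $\Delta=1$. This is the known homothetic reduction.

\section{The Dilaton and Proca cases}

By Schur's lemma, the general invariant quadratic form in $N$ is
\be\label{M}
\tfrac12M(N,N)=\tfrac12M_v(V,V)+\re M_h\big((k,h),(k,h)\big)+\tfrac12m_0\,s\cdot s .
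\ee
Here $V$ collects the four real 1-forms, $M_v$ is a real symmetric $4\times4$ matrix and $M_h$ is a complex symmetric $2\times2$ matrix. These are the $10+6+1=17$ couplings of [6].

For $r=2$, condition (\ref{U}) removes the terms $h\cdot h$, $\lambda\cdot\lambda$, $\lambda\cdot u$ and $\lambda\cdot v$ in the variables $(u,v,w,\lambda,t,h,s)$. These are five real linear conditions. The other twelve couplings may be arbitrary functions of the scalars, subject to the invertibility assumptions.

A dilaton term $f(\psi)R\star1$ also produces a linear term in $U$, proportional to
\[
df\cdot\re a=df\cdot(v-\lambda\cos\theta).
\]
For $\theta=\pm\pi/2$ this term already satisfies (\ref{U}). For other $\theta$ its $\lambda$ part must be cancelled by a derivative coupling. In either case Theorem 1 gives a dilaton theory with two vectors, and it reduces the scalar equation as well as the Einstein equation.\footnote{The reduced Einstein equation contains the usual second derivatives of $f$, which are not displayed in [5].}

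For an explicit example take $\theta=0$ and constant couplings. Then $t$ and $w$ are proportional to the tensor torsion ${}^{(1)}T^a$ and the axial torsion, and $v=\frac14Q-\frac23T$. We may choose
\[
A^1=Q,\quad F^1=-2R^a{}_a,\qquad A^2=T,\quad F^2=-\tfrac32\,i_a(R^a{}_b\wedge e^b).
\]
The last normalization follows from $DT^a=R^a{}_b\wedge e^b$ with $T^a=\frac13e^a\wedge T$. Let $\Lambda=e^a\,i^b(Q_{ab}-\frac14\eta_{ab}Q)$, and let ${}^{(1)}Q_{ab}$ be the totally symmetric traceless part of the nonmetricity. For nonzero constants $c_1,c_2,c_3$ consider the Lagrangian
\begin{align}
&f\mathring R\star1+c_1\,Q_{ab}\wedge e^a\wedge\star{}^{(1)}T^b+c_2\,\Lambda\wedge e_a\wedge T^a+c_3\,{}^{(1)}Q_{ab}\wedge\star{}^{(1)}Q^{ab}\nonumber\\
&\qquad+\sum_{I=1}^2\Big(-\tfrac14F^I_{ab}F^{I\,ab}+\tfrac12m_I^2A^I_aA^{I\,a}\Big)\star1 .\label{ex}
\end{align}
Up to an exact form, this is an ordinary quadratic metric-affine Lagrangian. By Theorem 1 it reduces to Einstein gravity with two minimally coupled Proca fields of arbitrary masses, or Maxwell fields if the masses vanish.

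The axial torsion enters $F^2$ with a kinetic term of the wrong sign, as noted in [12,13]. The single parity odd term, with coefficient $c_2$, forces it to vanish. The $t$ equation makes $h$ proportional, at lowest order, to the hook part of $\nabla(dT)$. The solutions are therefore not of triplet form in general.

In this example $b$ is proportional to $d^+T$. The determinant $\Delta$ is a Lorentz invariant polynomial in $b,\bar b$, hence a polynomial in $b\cdot b$ and $\bar b\cdot\bar b$ with constant term one. Multiplying $c_1,c_2$ by $\rho$ replaces $\Delta(b)$ by $\Delta(b/\rho)$ and leaves (\ref{red}) unchanged. Thus every solution of the two-field Einstein--Proca equations on which the two invariants of $dT$ are bounded is a global vacuum solution of (\ref{ex}) for large enough $\rho$. If $dT$ is null, this holds for every $\rho\neq0$.

\section{The general quadratic case}

We now ask which other quadratic actions admit such a reduction. With constant coefficients, and up to an exact form, the general one is
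\be\label{gen}
\int\big[f\mathring R+f_0+\tfrac12M(N,N)+\tfrac12P(\mathcal R,\mathcal R)\big]\star1 ,
\ee
where $P$ is any Lorentz invariant quadratic form in the full curvature tensor $\mathcal R$. Its Cartan equation is
\be\label{car}
\int\big[M(N,\delta N)+P(\mathcal R,D\,\delta N)\big]\star1=0 .
\ee
In the Obukhov theorem the excitation $P(\mathcal R,\cdot)$ is linear in the Proca field strength, and the Cartan equation is solved without using the Einstein equation. We take these two properties as a definition.

Say that (\ref{gen}) \emph{carries $\ell$ Proca fields} if there are nonzero constants $m_1^2,\dots,m_\ell^2$ and an injective, Lorentz covariant, constant linear map $\beta$ on $\ell$-tuples of 2-forms with the following property. Take any metric, and any Proca fields $\mathcal A^J$ of squared masses $m_J^2$ near a point. Then, for all sufficiently small $\varepsilon$, equation (\ref{car}) has a solution near that point with
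\be\label{exc}
P(\mathcal R,\cdot)=\varepsilon\,\beta(d\mathcal A^1,\dots,d\mathcal A^\ell).
\ee
No ansatz is made for the connection, and the theory may have other solutions.

The proof of Theorem 1 shows that, for every $\theta$, an action (\ref{gen}) of the form (\ref{S}), (\ref{U}) with nondegenerate $M$ and a positive definite kinetic matrix for the $F^I$ carries $r$ Proca fields. The converse is:

\medskip\noindent{\bf Theorem 2}:
\emph{Let $M$ be nondegenerate, and let (\ref{gen}) carry $\ell\geq1$ Proca fields. Then $\ell\leq2$, and one of the following holds.}

\smallskip
\emph{(a) $\ell=1$ and $\beta$ involves only the homothetic curvature. On the solutions (\ref{exc}), $k=h=s=0$ and the four 1-forms are constant multiples of the Proca field.}

\smallskip
\emph{(b) For some $\theta$ and some choice (\ref{AF}), $U=\frac12M$ satisfies the hypothesis of Theorem 1. Moreover $P$ is a quadratic form in the $F^I$ plus a form $P'$ in the curvature components that are not 2-forms, and $P'(\mathcal R,\cdot)=0$ on the solutions (\ref{exc}).}

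\smallskip
\emph{If $M$ and $P$ are parity invariant, then (a) holds.}

\medskip\noindent{\bf Proof:}
Put $\phi^J=d^+\mathcal A^J$. By Schur's lemma,
\[
\beta=2\re\sum_J\phi^J\cdot\Phi_J,\qquad\Phi_J=p_J\,d^+u+x_JW+y_JZ ,
\]
with complex coefficients. Injectivity means that the $\Phi_J$ are linearly independent over $\mathbb C$.

The part of $P$ containing $d^+u,W,Z$ does not mix with the rest, which we call $P'$, and it is given by a complex symmetric $3\times3$ matrix. Let $\mathcal K$ be the range of this matrix, regarded as a space of combinations of $d^+u,W,Z$. Equation (\ref{exc}) gives $P'(\mathcal R,\cdot)=0$, $\Phi_J\in\mathcal K$, and
\begin{center}
$(*)$\quad every $\Phi\in\mathcal K$ equals $\varepsilon$ times a constant combination of the $\phi^J$.
\end{center}
After (\ref{exc}) is inserted, (\ref{car}) is a linear algebraic equation for $N$ with matrix $M+O(\varepsilon)$. It has a unique solution $N=\varepsilon N_1+\varepsilon^2N_2+\cdots$, which is linear in the $\nabla\phi^J$ and their conjugates. We test $(*)$ at orders one and three.

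\medskip\noindent\emph{Step 0: independent terms.}
Let $\phi'$ and $\phi''$ be the totally symmetrized first and second spinor derivatives of $\phi$. The Proca equation and the Ricci identities express $\nabla\mathcal A$, $\nabla\phi$ and $\nabla\nabla\phi$ linearly through
\be\label{jets}
\mathcal A,\quad\nabla_{(a}\mathcal A_{b)},\quad\phi,\quad\phi',\quad\phi''
\ee
and products of the Riemannian curvature with $\phi$. The five quantities (\ref{jets}) lie in inequivalent irreducible real representations, and each is nonzero for a plane wave. In flat space their attainable values at a point form an invariant subspace, so they can be prescribed independently, for each $J$.

At each order in $\varepsilon$, condition $(*)$ equates to zero a polynomial in (\ref{jets}), plus terms linear in the curvature whose coefficients depend only on the $\phi^J,\bar\phi^J$. By the flat case the polynomial vanishes identically. The curvature terms must therefore vanish separately.

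Choose an analytic metric whose curvature at the point is an arbitrary Weyl spinor $\Psi$. The value of $\phi$ there is still arbitrary. Indeed, by the Cauchy--Kovalevskaya theorem the Hodge wave equation of mass $m$ has a local solution $\xi$ with any prescribed first jet, and $\mathcal A_b=\nabla^a(d\xi)_{ab}$ is a Proca field with $d\mathcal A=-m^2d\xi$. Hence the $\Psi$ terms also vanish identically.

From now on we keep only the terms of $(*)$ that are quadratic in $\phi'$ or linear in $\phi''$ or $\Psi$, conjugates included. They are obtained by dropping the divergence of $\phi$, which is proportional to $\mathcal A$. So we may compute as for a source-free Maxwell field. Then $\nabla\phi=\phi'$, and $\nabla\cdot\phi'=\Box\phi$ is a nonzero multiple of $\phi\cdot\Psi$ by the Ricci identities. The equations in Steps 1--4 are meant in this sense.

\medskip\noindent\emph{Step 1: there are at most two fields.}
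At first order the hook part of (\ref{car}) is
\[
M_h(k_1,h_1)^{\rm T}=\sum_J(x_J,y_J)^{\rm T}\phi^{J\prime}.
\]
For $\Phi=p\,d^+u+xW+yZ\in\mathcal K$, the $\Psi$ term of $(*)$ therefore gives
\be\label{null}
M_h^{-1}\big((x,y),(x_J,y_J)\big)=0\quad\hbox{for all }J.
\ee
If all the $(x_J,y_J)$ vanish, then $\ell=1$. The exact Cartan equation then has a source only in the $u$ direction, proportional to $\mathcal A^1$. This is case (a).

Otherwise some $(x_J,y_J)$ is a nonzero null vector of $M_h^{-1}$; call it $(x,y)$. In two dimensions a null line is its own orthogonal complement. So (\ref{null}) places $\mathcal K$ in the span of $d^+u$ and $xW+yZ$, and $\ell\le2$.

Apart from its homothetic part, $\beta$ is now $2\re[b\cdot(xW+yZ)]$, where $b$ is a nonzero combination of the $\phi^J$. The homothetic part enters (\ref{car}) only through divergences and drops out of the terms we keep.

\medskip\noindent\emph{Step 2: $|x|=|y|$.}
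Use hook coordinates $(t,\eta)$ with $t=xk+yh$, and with $(k,h)=(y,-x)\eta$ when $t=0$. The null condition says that $M_h$ has no $\eta\cdot\eta$ term:
\be\label{Mh}
\re M_h=\re(2\alpha\,\eta\cdot t+\alpha' t\cdot t),\qquad\alpha\ne0 .
\ee
By (\ref{W}) and (\ref{Z}),
\[
xW+yZ=d^+(xa+y\lambda)+\nabla\cdot t+c\,\bar\eta\cdot s+\cdots,\qquad c=|y|^2-|x|^2 ,
\]
where each omitted term is bilinear and has a factor $t$, $\bar t$ or $V$. The Cartan equation gives successively
\begin{gather*}
\eta_1=b'/\alpha,\qquad t_1=s_1=V_1=0,\\
t_2=0,\qquad m_0s_2=-c\,(\bar b\,\eta_1+b\,\bar\eta_1)_{\rm sym},\\
\alpha t_3=-c\,\bar b\cdot s_2+(\hbox{terms }bV_2),
\end{gather*}
and $V_2$ is a combination of $b\cdot b'$ and its conjugate. Because
\[
\bar b^{A'B'}\bar b_{(A'B'}\eta_{C')ABC}=\tfrac23(\bar b\cdot\bar b)\,\eta_{ABCC'},
\]
the part of $t_3$ of type $\bar b\bar bb'$ is $2c^2(\bar b\cdot\bar b)\,b'/(3\alpha^2m_0)$.

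Its divergence contains a nonzero constant times $c^2(\bar b\cdot\bar b)\,b\cdot\Psi$. A term of type $\bar b\bar bb\Psi$ can arise only by differentiating a term of type $\bar b\bar bb'$. There is none in $V_3$, since the three symmetric unprimed indices of $b'$ cannot be contracted with $\bar b$. Hence $(*)$ forces $c=0$.

After rescaling $b$ we may take $x=1$, $y=z=e^{i\theta}$, and use $h$ as the second hook coordinate in (\ref{Mh}). The Lemma now applies.

\medskip\noindent\emph{Step 3: $G(w,w)=0$, where $G=M_v^{-1}$.}
Here $u,v,w,\lambda$ are regarded as linear forms in $V$. Let $\mathcal L$ be the real Lorentz generator acting on spinors by $(\mathcal L\kappa)^B=zb^{AB}\kappa_A$. It annihilates $b$. On 1-forms $\mathcal L=X+Y$, where
\[
(X\xi)^{BB'}=zb^{AB}\xi_A{}^{B'},\qquad Y=\bar X .
\]
Taking the conjugate of the second term of (\ref{br}) inside the real part, we find
\begin{align*}
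\re\big(zb\cdot\{t,h\}\big)&=\tfrac23\re\Big[h_{BDCC'}\big(3zb^{AB}t_A{}^{DCC'}+\bar z\bar b^{A'C'}t^{BDC}{}_{A'}\big)\Big]\\
&=\tfrac23\re(h\cdot\mathcal Lt).
\end{align*}
Also $zb\cdot(w\wedge\lambda)^+=w\cdot X\lambda$. By (\ref{Xi}), the equations of $h$, $t$ and $V$ are
\begin{align}
\alpha t&=-\varepsilon\big[2iz(bw)_{\rm sym}+\tfrac23\mathcal Lt\big],\nonumber\\
\alpha h+\alpha't&=\varepsilon\big[b'+\tfrac23\mathcal Lh+(\hbox{terms linear in }V,s)\big],\label{sys}\\
V&=-\varepsilon\big[G(\cdot,w)\,\pi+(\hbox{terms linear in }w,t,\bar t)\big],\nonumber
\end{align}
where
\[
\pi=2\re(2iz\,b\cdot h)+2i(X-Y)\lambda .
\]
Introduce the closed complex 1-form $\chi=2iz\,b\cdot b'/\alpha=(iz/\alpha)\,d(b\cdot b)$. Then
\begin{gather}
h_1=b'/\alpha,\qquad h_2=\frac{2}{3\alpha}\mathcal Lh_1,\qquad V_2=-G(\cdot,w)(\chi+\bar\chi),\nonumber\\
t_3=-\frac{2iz}{\alpha}(bw_2)_{\rm sym},\label{ord}
\end{gather}
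and $V_3$ is a combination of $X\chi$, $Y\chi$, $X\bar\chi$, $Y\bar\chi$. These four forms have degrees $(3,0)$, $(2,1)$, $(1,2)$, $(0,3)$ in $(b,\bar b)$.

The space $\mathcal K$ contains an element $p\,d^+u+F_\theta^+$. For this element the third order of $(*)$ is
\be\label{third}
d^+(pu_3+v_3+iw_3)+\frac{2iz}{\alpha}\big[w_2\cdot b'-\nabla\cdot(bw_2)_{\rm sym}\big]=0 .
\ee
A closed 1-form satisfies $\nabla^{CC'}\xi_{BC'}=\frac12\delta^C_B\,\nabla\cdot\xi$, and hence
\begin{align*}
\nabla\cdot(b\xi)_{\rm sym}&=\tfrac13\,\xi\cdot b'+\tfrac23\,b\,\nabla\cdot\xi,\\
d^+(X\xi)&=-z\big(\xi\cdot b'+\tfrac12\,b\,\nabla\cdot\xi\big).
\end{align*}
The part of (\ref{third}) of degree $(1,2)$ is thus, for some constant $\gamma$,
\[
\gamma\big(\bar\chi\cdot b'+\tfrac12b\,\nabla\cdot\bar\chi\big)-\frac{4iz}{3\alpha}G(w,w)\big(\bar\chi\cdot b'-b\,\nabla\cdot\bar\chi\big)=0 .
\]
The polynomials $\bar\chi\cdot b'$ and $b\,\nabla\cdot\bar\chi$ are linearly independent. The first is a nonzero multiple of $(\bar b\cdot\bar b')\cdot b'$, while the second contains $b\,(\bar b'\cdot\bar b')$ and no $b'$. Therefore $G(w,w)=0$.

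\medskip\noindent\emph{Step 4: $G(pu+qv,w)=0$ whenever $p\,d^+u+qF_\theta^+\in\mathcal K$.}
We now have $w_2=t_3=0$. Equations (\ref{sys}) and (\ref{ord}) give $V_3=-G(\cdot,w)\,\pi_2$, where
\[
\pi_2=\tfrac23(X+Y)\Big(\frac\chi\alpha+\frac{\bar\chi}{\bar\alpha}\Big)-2iG(\lambda,w)(X-Y)(\chi+\bar\chi).
\]
The third order of $(*)$ becomes $G(pu+qv,w)\,d^+\pi_2=0$, so it suffices to show that $d^+\pi_2$ is not identically zero.

The expressions $d^+(Y\chi)$ and $d^+(Y\bar\chi)$ are nonzero. They contain, respectively,
\[
\bar b^{A'B'}b^{CD}\,b''_{ABCDA'B'},\qquad\bar b^{A'B'}\bar b^{C'D'}\,\bar b''_{ABA'B'C'D'} .
\]
If $d^+\pi_2$ vanished, its parts of degrees $(2,1)$ and $(0,3)$ would give
\[
\frac1\alpha=\frac1{\bar\alpha}=-3iG(\lambda,w).
\]
Since $G$ is real, $1/\alpha$ would be both real and imaginary, which is impossible.

\medskip\noindent\emph{Step 5: the form of the action.}
Let the $A^I$ be a basis of the real span of the real and imaginary parts of the forms $pu+qv$ in Step 4. Then $\mathcal K$ lies in the complex span of the $F^{I+}$, so $P-P'$ is a quadratic form in the $F^I$.

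By Steps 3 and 4, the nonzero vector $n=G(\cdot,w)$ satisfies
\[
w(n)=0,\qquad A^I(n)=0,\qquad M_v(n,\cdot)=w .
\]
Take the $\nu$ axis along $n$. Together with (\ref{Mh}), these relations show that $\mu=(h,\nu)$ enters $\frac12M$ only through $2\re(\alpha h\cdot t)$ and a nonzero multiple of $\nu\cdot w$. This is (\ref{U}), with $C$ invertible.

For $r=2$ the Hessian in $\sigma$ is invertible because $m_0\ne0$. For $r=1$ it is invertible exactly when $M_v$ is nondegenerate on the hyperplane $A^1=0$, that is, when $G(A^1,A^1)\ne0$. Suppose that $G(A^1,A^1)=0$. The full first order Cartan equation, with divergences retained, gives $t_1=0$ and places $V_1$ in the span of $G(\cdot,A^1)$ and $G(\cdot,w)$. Then $A^1$, $w$ and hence $F^1$ vanish at first order. This contradicts (\ref{exc}) and the injectivity of $\beta$. Thus (b) holds.

\medskip\noindent\emph{Step 6: parity.}
Suppose that $M$ and $P$ are parity invariant and that not all the $(x_J,y_J)$ vanish. A reflection exchanges $d^+u,W,Z$ with their conjugates, so the $3\times3$ matrix of $P$ is real. Then $\mathcal K$ contains $\bar p\,d^+u+W+\bar zZ$ along with $p\,d^+u+W+zZ$, and Step 1 forces $z=\pm1$.

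It follows that $w=\operatorname{Im}a$ is the axial 1-form. A parity invariant $M_v$ does not couple it to the other three, so $G(w,w)\ne0$. This contradicts Step 3. $\square$

\medskip
Within this class, then, the homothetic reduction is the only parity invariant one, and the two Proca fields of (\ref{ex}) are the most that can occur. Theorem 1 makes no statement at the zeros of $\Delta$. Theorem 2 does not cover degenerate $M$, or reductions that change the metric or make the excitation nonlinear in the field strengths.

\begin{center}{\bf REFERENCES}\end{center}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item F. W. Hehl, J. D. McCrea, E. W. Mielke, Y. Ne'eman, Phys. Rep. {\bf 258}, 1 (1995).
\item R. W. Tucker, C. Wang, Class. Quantum Grav. {\bf 12}, 2587 (1995).
\item T. Dereli, M. \"Onder, J. Schray, R. W. Tucker, C. Wang, Class. Quantum Grav. {\bf 13}, L103 (1996).
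\item Yu. N. Obukhov, E. J. Vlachynsky, W. Esser, F. W. Hehl, Phys. Rev. D {\bf 56}, 7769 (1997), gr-qc/9705039.
\item R. Scipioni, \emph{On the extension of the Obukhov theorem in non-Riemannian gravity I}, gr-qc/9909049.
\item D. Iosifidis, \emph{The full quadratic metric-affine gravity (including parity odd terms): exact solutions for the affine-connection}, arXiv:2112.09154.
\item I. Andrei, D. Iosifidis, L. J\"arv, M. Saal, \emph{Scalar field with nonminimal couplings to metric-affine geometry}, arXiv:2609.07856.
\item W. Barker, S. Zell, \emph{Consistent particle physics in metric-affine gravity from extended projective symmetry}, arXiv:2402.14917.
\item D. Iosifidis et al., \emph{Metric-affine vector-tensor correspondence and implications in $F(R,T,Q,\mathcal T,\mathcal D)$ gravity}, arXiv:2111.14214.
\item H. A. Buchdahl, J. Phys. A {\bf 12}, 1235 (1979).
\item J. Beltr\'an Jim\'enez, A. Delhom, \emph{Ghosts in metric-affine higher order curvature gravity}, arXiv:1901.08988.
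\item W. Barker, S. Zell, \emph{Einstein--Proca theory from the Einstein--Cartan formulation}, arXiv:2306.14953.
\item A. Jim\'enez-Cano, F. J. Maldonado Torralba, \emph{Vector stability in quadratic metric-affine theories}, arXiv:2205.05674.
\item W. Barker, C. Marzo, \emph{Particle spectra of general Ricci-type Palatini or metric-affine theories}, arXiv:2402.07641.
\item R. Penrose, W. Rindler, \emph{Spinors and Space-Time}, Vol. 1, Cambridge University Press (1984).
\item J. F. Pleba\'nski, J. Math. Phys. {\bf 18}, 2511 (1977).
\end{enumerate}
\end{document}
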